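\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Three-dimensional grid-drawings by energy minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Balogh and White that a $D$-degenerate graph with $n$ vertices and $k\ge n$ edges can be drawn without crossings in a cubic grid of volume $O(Dk\log n)$. The drawing is obtained by minimizing a weighted count of crossings, and it is verified by moving one vertex to a random point.
\end{abstract}

\maketitle

\section{Introduction}

Place the vertices of a finite simple graph at distinct points of $\mathbb{Z}^3$ and draw each edge as a straight segment. The result is a \emph{grid-drawing} if
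\begin{enumerate}[(i)]
\item the only vertices lying on an edge are its two ends;
\item distinct edges have disjoint interiors.
\end{enumerate}
We write $[m]=\{0,1,\ldots,m-1\}$. For a positive integer $D$, a graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ later neighbors.

Cohen, Eades, Lin, and Ruskey~\cite{CELR} showed that a grid of volume $O(n^3)$ suffices for every $n$-vertex graph, and that this is optimal for $K_n$. Pach, Thiele, and T\'oth~\cite{PTT} asked whether volume $O(n)$ suffices when the maximum degree is $3$. Dujmovi\'c and Wood~\cite{DW04,DW06} obtained $O(n^{3/2})$, first for bounded degree and then for bounded degeneracy. Balogh and White~\cite{BW} came within a logarithmic factor of linear volume, and did so in a cube. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Balogh and White~\cite{BW}]\label{mainThm}
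Every $D$-degenerate graph $G$ with $n$ vertices and $k\ge n$ edges has a grid-drawing in $[m]^3$ for some $m$ with $m^3=O(Dk\log n)$. The implied constant is absolute.
\end{theorem}

The proof in~\cite{BW}, which is the only one we know of, embeds a blow-up of $G$ at random and greedily selects one copy of each vertex. It has to bound the probability that all copies of a vertex are blocked simultaneously, by edges or vertices that depend on the earlier selections. The two kinds of blocking are treated separately, using estimates for collinear tuples, for lattice points on a hyperplane, and for coplanar four-tuples.

We instead take a placement of the vertices that minimizes an explicit energy, and we analyze it by linearity of expectation. There is no blow-up, and no estimate for several conflicts occurring together. The only geometric quantity needed is the probability that two random segments meet, and we bound it by solving one linear congruence.

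Two ingredients are classical. Minimizing the number of conflicts and then moving a single vertex is the idea of Lov\'asz's partition theorem~\cite{L}, and potentials built from conditional probabilities go back to Erd\H{o}s and Selfridge~\cite{ES}. For the related problem of drawing in a hypercube of unrestricted dimension, Wood~\cite{W} gave a greedy bound in terms of the degeneracy and a Local Lemma bound in terms of the maximum degree.

Section~\ref{countSec} contains the geometric estimate. Theorem~\ref{mainThm} is proved in Section~\ref{drawSec}, and Section~\ref{openSec} lists two questions.

\section{Counting coplanar four-tuples}\label{countSec}

A \emph{random point} always means a uniformly distributed point of $[m]^3$, independent of all other choices. Segments are closed and may consist of a single point. An integer vector is \emph{primitive} if its entries have greatest common divisor $1$.

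The ends of two intersecting segments are coplanar, so we need the following estimate. It is \cite[Proposition~4]{BW}, and it also follows from Katznelson's count of singular integer matrices~\cite{K}. As in those papers, we sum over primitive normal vectors. By transposing the matrix when necessary we only have to consider short normals, and this removes the need for lattice bases.

\begin{lemma}\label{coplanar}
There is an absolute constant $C$ such that, for all $m\ge2$, four random points are coplanar with probability at most $Cm^{-3}\log m$.
\end{lemma}

\begin{proof}
Call the points $x_0,x_1,x_2,x_3$, and let $M$ be the $3\times3$ matrix with rows $x_i-x_0$. It is singular if the points are coplanar, and it takes any given value with probability at most $m^{-9}$. So it suffices to show that there are $O(m^6\log m)$ singular matrices $M$ with integer entries in $(-m,m)$.

For each such matrix, either $M$ or $M^T$ has a nonzero integer null vector with entries in $[-2m,2m]$. Indeed, if the rank is at most $1$, then all rows are multiples of one row $r$, and we take $(r_2,-r_1,0)$, or $(1,0,0)$ if $r_1=r_2=0$. If the rank is $2$, let $a$ be a primitive vector spanning the kernel. The adjugate $M^*$ is nonzero and satisfies $MM^*=M^*M=0$. Hence $M^*=ab^T$ for a nonzero integer vector $b$, and $b^TM=0$. Up to sign, the entries of $M^*$ are $2\times2$ minors of $M$. Thus $\|a\|_\infty\|b\|_\infty\le 2m^2$, and one of $a,b$ is as required.

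At the cost of a factor $2$, we may therefore count only those $M$ whose rows are orthogonal to a primitive vector $a$ with $s=\|a\|_\infty\le 2m$. Fix $a$, say with $|a_3|=s$. A row $r$ is determined by $(r_1,r_2)$, and
\[ a_1r_1+a_2r_2\equiv0\pmod s. \]
Since $\gcd(a_1,a_2,s)=1$, the left side defines a surjective homomorphism $(\mathbb{Z}/s\mathbb{Z})^2\to\mathbb{Z}/s\mathbb{Z}$, so there are exactly $s$ solutions modulo $s$. This leaves at most $s\lceil 2m/s\rceil^2\le16m^2/s$ choices for each row. For a given $s$ there are at most $(2s+1)^3-(2s-1)^3\le26s^2$ vectors $a$, so the number of singular matrices is at most
\[ 2\sum_{s=1}^{2m}26s^2\left(\frac{16m^2}{s}\right)^3=O(m^6\log m). \qedhere \]
\end{proof}

\section{Minimum-energy grid-drawings}\label{drawSec}

Degeneracy is used only to weight the edges so that each edge carries a fair share of the weight at one of its ends. Given edge weights $w$, let $d(v)=\sum_{e\ni v}w(e)$.

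\begin{lemma}\label{weights}
A $D$-degenerate graph with $\ell$ edges has edge weights $w(e)\ge1$, of total at most $2\ell$, such that every edge $e$ has an end $v$ with $d(v)\le3Dw(e)$.
\end{lemma}

\begin{proof}
Order the vertices so that each has at most $D$ later neighbors, direct all edges forward, and visit the vertices in order. When $v$ is reached, the edges entering $v$ already have weights, with sum $t(v)$ say. Give each edge $e$ leaving $v$ the weight $w(e)=1+t(v)/(2D)$. Then $d(v)\le t(v)+Dw(e)\le3Dw(e)$. The total weight $S$ satisfies $S\le\ell+\frac12\sum_v t(v)=\ell+S/2$, so $S\le2\ell$.
\end{proof}

A \emph{placement} of a graph $H$ is any map $V(H)\to[m]^3$, injective or not. If we move a vertex to a random point, then its edges become segments with one random end. To control such moves, our energy counts crossings not only among edges, but also among segments with one or two random ends.

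\begin{prop}\label{energy}
Let $p$ be the probability that the segments $x_0x_1$ and $x_2x_3$ meet, where $x_0,\ldots,x_3$ are random points. Let $H$ be a $D$-degenerate graph with $\ell\ge1$ edges and no isolated vertices. If $480D\ell p<1$, then $H$ has a placement in which any two vertex-disjoint edges are drawn as disjoint segments.
\end{prop}

\begin{proof}
Let $\mathcal{F}=\{\emptyset\}\cup V(H)\cup E(H)$, regarded as a family of vertex sets of sizes $0$, $1$, and $2$. Weight the edges as in Lemma~\ref{weights}, and put $w(v)=2d(v)$ and $w(\emptyset)=10\ell$. The total weight of $\mathcal{F}$ is at most $2\ell+8\ell+10\ell=20\ell$.

Given a placement, associate a segment with each member of $\mathcal{F}$:
\begin{itemize}
\item for an edge $uv$, the segment joining the positions of $u$ and $v$;
\item for a vertex $v$, the segment joining the position of $v$ to a random point;
\item for $\emptyset$, the segment joining two random points.
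\end{itemize}
For disjoint $A,B\in\mathcal{F}$, including $A=B=\emptyset$, let $q(A,B)$ be the probability that independently sampled segments for $A$ and $B$ meet. Define the \emph{load} of $A$ and the \emph{energy} of the placement by
\[ L(A)=\sum_{B\in\mathcal{F}:\,A\cap B=\emptyset}w(B)q(A,B),
\qquad
\Phi=\sum_{A\in\mathcal{F}}w(A)L(A). \]
Fix a placement of minimum energy. An edge that meets a vertex-disjoint edge has load at least $1$, so it is enough to prove that $L(e)<1$ for every edge $e$.

\medskip
\emph{Moving all vertices.} If every vertex is sent to a random point, then each $q(A,B)$ has expectation $p$, because $A$ and $B$ are disjoint. The minimum energy is therefore at most $(20\ell)^2p$, and so
\begin{equation}\label{global}
L(\emptyset)\le\Phi/w(\emptyset)\le40\ell p.
\end{equation}

\medskip
\emph{Moving one vertex.} Fix a vertex $v$. The energy is the sum of the symmetric terms $w(A)w(B)q(A,B)$ over ordered disjoint pairs, and $v$ lies in at most one member of each pair. Hence $\Phi$ equals $2\sum_{A\ni v}w(A)L(A)$ plus terms that do not depend on the position of $v$.

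Move $v$ to a random point. If $v\in A$ and $B$ is disjoint from $A$, then the new value of $q(A,B)$ has expectation $q(A\setminus\{v\},B)$, by the definition of $q$. Every such $B$ is also disjoint from $A\setminus\{v\}$, so the new load of $A$ has expectation at most $L(A\setminus\{v\})$. Since the move cannot decrease the energy,
\[ \sum_{A\ni v}w(A)L(A)\le\sum_{A\ni v}w(A)L(A\setminus\{v\}). \]
Let $\mu$ be the largest load of a vertex. Separating $A=\{v\}$ from the edges at $v$, we obtain
\begin{equation}\label{local}
2d(v)L(v)+\sum_{e\ni v}w(e)L(e)\le d(v)\bigl(2L(\emptyset)+\mu\bigr).
\end{equation}

\medskip
We use~\eqref{local} twice. At a vertex of load $\mu$, it gives $2\mu\le2L(\emptyset)+\mu$, so $\mu\le2L(\emptyset)$. Now let $e$ be any edge, and let $v$ be an end of $e$ with $d(v)\le3Dw(e)$. At this vertex,~\eqref{local} gives $w(e)L(e)\le4d(v)L(\emptyset)$. Together with~\eqref{global}, this yields
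\[ L(e)\le12D\,L(\emptyset)\le480D\ell p<1. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
We may assume that $D\le n$, and $k\ge n$ forces $n\ge3$. Form $H$ from $G$ by attaching a new leaf $v'$ to every vertex $v$. Then $H$ is $D$-degenerate (put the new leaves first), has no isolated vertices, and has $\ell=k+n\le2k$ edges. Let $m=\lceil K(Dk\log n)^{1/3}\rceil$ for an integer $K\ge2$. Then $m\le Kn^2$, so $\log m\le(2+\log K)\log n$. By Lemma~\ref{coplanar},
\[ 480D\ell p\le\frac{960\,CDk\log m}{m^3}\le\frac{960\,C(2+\log K)}{K^3}<1 \]
once $K$ is a sufficiently large absolute constant.

Take the placement of $H$ given by Proposition~\ref{energy} and restrict it to $G$. Distinct vertices $u,v$ receive distinct points, because the segments $uu'$ and $vv'$ are disjoint. If $v$ is not an end of an edge $e$ of $G$, then the segments $vv'$ and $e$ are disjoint, which gives~(i). Vertex-disjoint edges do not meet at all. If two edges $uv$ and $uz$ shared an interior point, then one would contain the other, contrary to~(i). Thus (ii) holds as well, and we have a grid-drawing of $G$ in $[m]^3$ with $m^3=O(Dk\log n)$.
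\end{proof}

\section{Open problems}\label{openSec}

\begin{enumerate}[1.]\setlength{\itemsep}{5pt}
\item Balogh and White~\cite{BW} ask whether Theorem~\ref{mainThm} holds without the logarithm, which would answer the question of Pach, Thiele, and T\'oth~\cite{PTT}. In our proof the logarithm enters only through $p$. A sharper estimate for $p$ cannot remove it: the crossing inequality of Dujmovi\'c, Morin, and Sheffer~\cite{DMS}, applied to the $\Theta(m^6)$ segments of $[m]^3$ with no interior grid point, gives $p=\Omega(m^{-3}\log m)$.

\item The proof of Proposition~\ref{energy} needs only a placement whose energy is at most the average and cannot be lowered by moving one vertex. This suggests a local search. Can a drawing as in Theorem~\ref{mainThm} be found in nearly linear time when $D$ is bounded?
\end{enumerate}

\end{document}
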